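\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\wt}{\widetilde}
\newcommand{\B}{{\cal B}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\Sch}{{\cal S}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title{Exact $Q$-operators and the change of time\\
for the three integrable Holt systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
We construct commuting Baxter $Q$-operators for the H\'enon--Heiles and
Holt systems in the three integrable cases $b=1,6,16$. The change of time
relating the two systems shifts the generating function of the B\"acklund
transformation, and the resulting factorization of the $Q$-operator is
exact in $\hbar$. At $b=16$ we obtain a quantum separated equation of the
third order, together with boundary conditions that every joint
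eigenvalue of the complex-scaled problem must satisfy.

\section{Introduction.}

Let $H=H_0+g\,v(q)$ be a Hamilton function which is integrable for all
values of the coupling $g$. Solving the equation $H+c/2=0$ for $g$ gives
a second integrable system \cite{hgdr},
\[
\wt H=-g=v^{-1}(H_0+c/2),\qquad d\wt t=v\,dt .
\]
In the extended phase space the coupling $g$ is the momentum conjugate to
the new time $\wt t$.

Tsiganov \cite{ts1} studied this change of time for the Toda lattice and
for the Holt system at $b=6$. He showed that it preserves the separated
variables and adds a term linear in $\wt H$ to the generating function of
the B\"acklund transformation. From this he inferred a factorization of
the $Q$-operator in the semiclassical limit. The cases $b=1,16$ and the
exact quantum theory were left open. At $b=16$ there is a further
obstacle, noted in \cite{ts2}: the substitution which separates the
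H\'enon--Heiles system is not canonical for the Holt system, and no
quantum counterpart of it was available.

For the Toda lattice an exact $Q$-operator is known \cite{pg}. For the
H\'enon--Heiles system, classical B\"acklund transformations with the
spectrality property of \cite{ks} were found at $b=6$ in \cite{hkr} and
at $b=1$ in \cite{chm}. The case $b=16$ has been treated through its
classical relation to the other two \cite{rgc,sel,vmc,ts3}. On the
quantum side, the second integrals \cite{hie}, the separation of
variables at $b=1,6$ (see \cite{eekt}) and the change of time for
differential symmetries \cite{kmp} are known. Integral operators whose
eigenvalues solve a differential equation occur for other models in
\cite{hl,ko,efk}. We know of no exact $Q$-operator for the
H\'enon--Heiles or Holt systems, and of no quantum separated equation at
$b=16$.

In this paper we construct both. The invariance of the separated
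equation, the shift of the generating function and the factorization of
the $Q$-operator then become exact quantum statements in all three cases.

\section{The H\'enon--Heiles and Holt systems.}

We normalize the H\'enon--Heiles Hamiltonian as
\[
H=\tfrac12(p_x^2+p_y^2)+\tfrac12xy^2+\tfrac b6x^3+gx=H_0+gx .
\]
Its second integral is
\begin{align*}
b=1:\quad&K=p_xp_y+\tfrac12x^2y+\tfrac16y^3+gy,\\
b=6:\quad&K=p_y(yp_x-xp_y)+\tfrac12x^2y^2+\tfrac18y^4+\tfrac12gy^2,\\
b=16:\quad&K=p_y^4+2xy^2p_y^2-\tfrac23y^3p_xp_y-\tfrac13x^2y^4
-\tfrac1{18}y^6-\tfrac16gy^4 .
\end{align*}
The change of time $d\wt t=x\,dt$ gives $\wt H=x^{-1}(H_0+c/2)$ and
$\wt K=K|_{g=-\wt H}$. In the canonical variables
${\bf x}=\frac23x^{3/2}$, ${\bf p_x}=p_x/\sqrt x$, ${\bf y}=-p_y$,
${\bf p_y}=y$ this is the Holt Hamiltonian
\[
\wt H=\tfrac12({\bf p_x}^2+{\bf p_y}^2)
+a\,{\bf x}^{-2/3}\bigl(\tfrac{3b}4{\bf x}^2+{\bf y}^2+c\bigr),
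\qquad a=\tfrac12\bigl(\tfrac23\bigr)^{2/3}.
\]
Other nonzero values of $a$ are obtained by rescaling.

We quantize by $p_x=\eta\partial_x$, $p_y=\eta\partial_y$, with Weyl
ordering in $H$ and $K$. Then $[H,K]=0$, because the only possible Moyal
corrections contain $\partial_{p_x}^3K$ and
$\partial_{p_x}\partial_{p_y}^2K$, which vanish. In $\wt H$ the factor
$x^{-1}$ stands on the left, and in $\wt K$ the factor $\wt H$ stands on
the right.

Since the cubic potential is unbounded below, we pose the spectral
problem by complex scaling, as is usual for resonances. Assign the
weights $2,2,4,5,6$ to $x,y,g,\eta,c$. By homogeneity, rotating the
coordinates through the angle $\pi/10$ is the same as keeping them real
and replacing $\eta=-i\hbar$ by
\[
\eta=-e^{i\pi/4}\hbar,\qquad \hbar>0 .
\]
We fix this value and allow $g$ and $c$ to be complex. All operators act
in the Schwartz space $\Sch=\Sch(\R^2)$. For the Holt system we use the
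subspace ${\cal V}$ of those $\psi$ for which all $\wt H^k\psi$ lie in
$\Sch$ and the sequence $M^{-k}\wt H^k\psi$ is bounded in $\Sch$ for some
$M>0$. It contains all eigenfunctions and associated functions of $\wt H$
in $\Sch$.

Let $\nu$ be the spectral parameter, $\mu=\eta\partial_\nu$ and
$m=-\mu/6$. At $b=1$ there are two parameters $\nu=(\nu_+,\nu_-)$.
Introduce the operators
\begin{align*}
b=1:\quad&\B_\pm=\Bigl(\frac{\mu_\pm}{18}\Bigr)^2
-8\Bigl(8\nu_\pm^3+\frac g3\nu_\pm+\frac{H\pm K}{36}\Bigr),\\
b=6:\quad&\B=\mu^2-8(8\nu^3+2g\nu+H)+\frac{2K}\nu+\frac\eta{2\nu}\,\mu,\\
b=16:\quad&\B=\frac{m^3}3+\frac g2\,m+H-18\nu^2-\frac K{288\nu^2}
+\frac{5\eta^2}{576}\,\nu^{-1}m\,\nu^{-1}.
\end{align*}
Let $\wt\B$ be the result of the substitution
$(g,H,K)\mapsto(-\wt H,-c/2,\wt K)$, which leaves $\nu$ and $\mu$
unchanged. The classical spectral curve is $\B=0$ with commuting
variables and $\eta=0$.

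In (\ref{F16}), (\ref{F6}) and (\ref{F1}) we give explicit functions
$F(x,y\,|\,X,Y)$ and amplitudes $\rho$. In each case
\[
F=F^0+g\Delta ,
\]
where $F^0$, $\Delta$ and $\rho$ do not depend on $g$. Put
\begin{align}
Q(\nu)\psi&=\int\rho\,e^{F/\eta}\,\psi(X,Y),\notag\\
\wt Q(\nu)\psi&=\int\rho\,e^{F^0/\eta}\,
\bigl(e^{-\Delta\wt H/\eta}\psi\bigr)(X,Y).\label{Qt}
\end{align}
The last factor means
$\sum_k(-\Delta/\eta)^k(\wt H^k\psi)(X,Y)/k!$. The integrals are taken
over $(X,Y)\in\R^2$ and, at $b=16$, over an auxiliary variable $w$. At
$b=16$ the parameter $\nu\ne0$ is arbitrary, with a choice of
$\nu^{1/4}$. At $b=1,6$ the operators are defined for parameters on the
ray $i\R_+$.

\begin{theorem}
Let $b=1$, $6$ or $16$.

{\rm(a)} The function $F$ generates a B\"acklund transformation which
preserves $H$ and $K$, and the point $(\nu,\mu=F_\nu)$ lies on the
spectral curve. The shifted function $F^0-\wt H\Delta$, together with the
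jump of time $\wt T=\wt t+\Delta$, defines a canonical transformation of
the extended phase space of the Holt system which preserves $\wt H$ and
$\wt K$.

{\rm(b)} The operators $Q(\nu)$ are continuous on $\Sch$. They commute
with $H$, with $K$ and with each other, and satisfy the Baxter equation
$\B Q=0$.

{\rm(c)} The operators $\wt Q(\nu)$ map ${\cal V}$ into itself. They
commute with $\wt H$, with $\wt K$ and with each other, and satisfy
$\wt\B\wt Q=0$.

{\rm(d)} Let $b=16$. Suppose that $0\neq\psi\in\Sch$ has parity $(-1)^j$
in $y$, $j\in\{0,1\}$, and that $\wt H\psi=E\psi$, $\wt K\psi=k\psi$. Let
$q$ be the solution of
\begin{equation}
\frac{\eta^3}{648}(D-\tfrac34)(D-1)(D-\tfrac54)\,q
+\Bigl(\frac{k\nu}{288}-\frac{\eta E}{12}\nu^2D+\frac c2\nu^3
+18\nu^5\Bigr)q=0,\label{sep}
\end{equation}
$D=\nu\partial_\nu$, for which $\nu^{-3/4-j/2}q$ is entire and equals $1$
at $\nu=0$. Then $\wt Q(\nu)\psi=q(\nu)\phi$ with $\phi\ne0$ independent
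of $\nu$, and
\begin{equation}
q(\nu)\to0\qquad\text{as }\nu\to\infty,\quad\arg\nu=3\pi/4 .\label{bc}
\end{equation}
Every eigenvalue of $\wt H$ in $\Sch$ has an eigenfunction $\psi$ of this
kind, and it can be chosen so that $\phi$ is a multiple of $\psi$.
\end{theorem}

Formula (\ref{Qt}) is the exact form of the factorization proposed in
\cite{ts1}. The additional factor is the Holt evolution over the time
$\Delta$.

We first reduce the statements on the Holt system to those on the
H\'enon--Heiles system. The transformation in (a) is
\[
p_x=F_x,\quad p_y=F_y,\quad P_X=-F_X,\quad P_Y=-F_Y,
\]
supplemented by $F_w=0$ at $b=16$. Take $g=-\wt H$ at the initial point.
Conservation of $H=-c/2$ and $K$ then means conservation of $\wt H$ and
$\wt K$. Moreover,
\[
(p_xdx+p_ydy+g\,d\wt t\,)-(P_XdX+P_YdY+g\,d\wt T)
=dF-\Delta\,dg-g\,d\Delta=dF^0 .
\]
So the second assertion of (a) follows from the first.

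The quantum reduction extends the substitution rule of \cite{kmp} to
entire families of operators.

\begin{lemma}\label{sub}
Consider the families $A(g)=\sum A_kg^k$ of operators on $\Sch$ which
commute with $H_0+gx$ and for which $\{R^kA_k\}$ is equicontinuous for
every $R>0$. The map $A\mapsto\wt A=\sum A_k(-\wt H)^k$ is a homomorphism
from this algebra to the operators on ${\cal V}$. It sends $g,H,K$ to
$-\wt H,-c/2,\wt K$.
\end{lemma}

\begin{proof}
Put $G=-\wt H$ and $h=H_0+c/2$, so that $h=-xG$ on ${\cal V}$. All series
below converge in $\Sch$ by the definition of ${\cal V}$. The commutation
relation reads $hA_k+xA_{k-1}=A_kh+A_{k-1}x$. Apply it to $G^k\psi$ and
sum over $k$. The right side telescopes to zero, so
$h\wt A\psi+x\wt AG\psi=0$, that is, $G\wt A\psi=\wt AG\psi$. Iterating,
we get $\wt A\psi\in{\cal V}$. Finally,
$\wt A\wt B=\sum A_k\wt BG^k=\wt{AB}$.
\end{proof}

The estimates below are locally uniform in $g$ and $\nu$. By Cauchy's
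inequalities, $Q(\nu)$ and its $\nu$-derivatives therefore belong to this
algebra. The image of $Q(\nu)$ is (\ref{Qt}), so (c) follows from (b).

For (b) it is enough to compute on one hyperplane. A prime will denote an
operator acting on $(X,Y)$.

\begin{lemma}\label{ck}
Let $b=6$ or $16$. Suppose that an analytic kernel $\Q$ is entire in $y$,
is symmetric under $(x,y)\leftrightarrow(X,Y)$ and satisfies
$(H-H')\Q=0$. If $p_y^j\B\Q|_{y=0}=0$ for $j=0,1$, then $\B\Q=0$ and
$(K-K')\Q=0$.
\end{lemma}

\begin{proof}
The operator $H-H'$ commutes with $\B$, so it annihilates $\B\Q$. This
equation expresses all Taylor coefficients of $\B\Q$ in $y$ through the
first two. Hence $\B\Q=0$. By symmetry $\B'\Q=0$, and subtraction gives
the last claim.
\end{proof}

The Weyl symbols of $H$ and $K$ are even in the momenta, so these
operators equal their transposes. Thus $(H-H')\Q=(K-K')\Q=0$ means that
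the operator with kernel $\Q$ commutes with them.

For the estimates put $\ell(\zeta)={\rm Re}\,(e^{-i\pi/4}\zeta)$, so that
$|e^{F/\eta}|=e^{-\ell(F)/\hbar}$. For $\tau>0$ let $\gamma_\tau$ be the
branch of the hyperbola $z^2=u+i\tau$, $u\in\R$, in the first quadrant.
On it put $L=\ell(z)$ and $\theta=\tau/L^2$. Since $2L^2=|z|^2+\tau$ and
$2L\,\ell(iz)=u$, we have $0<\theta\le1$ and, for real $A$ and $B$,
\begin{equation}
u^2=4L^2(L^2-\tau),\qquad
\ell\bigl((A+iB\tau)z\bigr)=L\bigl(A+\tfrac12\theta Bu\bigr).\label{hyp}
\end{equation}

\section{The Holt system at $b=16$.}

Introduce an auxiliary variable $w$ and put
\[
z=\frac w2+\frac{X-x}{6w},\qquad Z=w-z,\qquad
\xi=x+3z^2=X+3Z^2,\qquad n=\frac\nu w .
\]
The generating function and the amplitude are
\begin{equation}
\begin{split}
F&=S(x,y,z)+S(X,Y,Z)-6\nu\xi-\frac{9\nu^2}w-\sqrt n\,yY,\\
S(x,y,z)&=3z(x+z^2)^2+\tfrac{12}5z^5+\tfrac12zy^2+\tfrac32gz,\qquad
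\rho=\nu^{3/4}w^{-7/4}.
\end{split}\label{F16}
\end{equation}
Thus $\Delta=3w/2$, and $F$ is symmetric in the two points. This ansatz
is suggested by the Darboux transformation of the Kaup--Kupershmidt
equation \cite{mc}, of which the system is a stationary flow \cite{fo}.
The combination $\xi$ also underlies the classical map between the cases
$b=16$ and $b=1$ \cite{rgc,sel}.

\paragraph{The B\"acklund transformation.}
Put $\chi=x+z^2+n$. We have $S_z=3\xi^2+\frac12y^2+\frac32g$, and
$z_x=-1/(6w)$, $z_w=Z/w$, $Z_w=z/w$. Therefore
\begin{equation}
\begin{split}
F_x&=6z\chi-6\nu+\frac{Y^2-y^2}{12w},\qquad F_y=zy-\sqrt n\,Y,\qquad
F_{xx}=6z-\frac{\xi+n}w,\\
F_w&=\tfrac32g+3\xi^2-36nzZ+9n^2+\frac{Zy^2+zY^2+\sqrt n\,yY}{2w}.
\end{split}\label{der}
\end{equation}
We claim that
\begin{equation}
H(x,y,F_x,F_y)-H(X,Y,F_X,F_Y)=\tfrac23(x-X)F_w .\label{hj}
\end{equation}
Let $\lambda=z-Z$, $A=\xi-2z^2-2Z^2$ and $B=n-2zZ$. Then
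$X-x=3w\lambda$ and
\begin{gather*}
F_x+F_X=6w(A-B),\qquad F_x-F_X=6\lambda(A+B)+\frac{Y^2-y^2}{6w},\\
x^2+xX+X^2=\tfrac34\xi^2+\tfrac94A^2-9z^2Z^2 .
\end{gather*}
On the left of (\ref{hj}), the terms free of $y,Y$ add up to
$-w\lambda(3g+6\xi^2-72nzZ+18n^2)$. The remaining terms add up to
$-\lambda(Zy^2+zY^2+\sqrt n\,yY)$. The sum is $-2w\lambda F_w$, as
claimed.

Now set $y=0$ and $r=Y^2/(12w)$. With $p_x=F_x$, $p_y=F_y$ and
$m=-F_\nu/6$ we have
\[
p_x=6z\chi+r-6\nu,\qquad p_y^2=12\nu r,\qquad K=144\nu^2r^2,\qquad
m=\xi+3n=3\chi-2x .
\]
Hence, at $y=0$,
\begin{multline}
\frac{m^3}3+\frac g2m+H-18\nu^2-\frac K{288\nu^2}\\
=\chi\bigl[18z^2\chi+6z(r-6\nu)+\tfrac32g+4x^2-2xm+m^2\bigr]
=\chi F_w .\label{cl}
\end{multline}

The manifold $F_w=0$ is connected, because this equation determines $g$
as a function of $x,y,X,Y,\sqrt w$. Consider the vector field
\[
F_x\partial_x+F_y\partial_y-F_X\partial_X-F_Y\partial_Y
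+\tfrac23(X-x)\partial_w .
\]
Differentiating (\ref{hj}) in $w$ and $\nu$ shows that it is tangent to
this manifold and preserves $F_\nu$. Differentiating in $x$ and $y$ shows
that it moves $(x,y,F_x,F_y)$ by the flow of $H$. So it preserves the
left side of (\ref{cl}). It is transversal to $y=0$ where $Y\ne0$, and by
analyticity the left side of (\ref{cl}) vanishes on the whole manifold.
This is the spectrality property.

By (\ref{hj}), $H$ is conserved. The spectral relation holds at both
points with the same $m$, so $K$ is conserved too. Finally, $F$ is
generically nondegenerate: at $y=Y=z=0$ the Jacobian of $(F_x,F_y,F_w)$
with respect to $(z,Y,n)$ is $-108n^{3/2}(x+n)$. This proves (a).

\paragraph{The Baxter equation.}
Let $I=\rho e^{F/\eta}$ and $\Q=\int I\,dw$, where $w$ runs from
$i\infty$ to $+\infty$ in the first quadrant and avoids the origin. At
both ends $F\sim\frac{27}{80}w^5$ and $\ell(F)\to+\infty$. So $\Q$ is
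entire in $x,y,X,Y,g$, and total derivatives in $w$ integrate to zero.

By (\ref{der}),
\[
\tfrac12(F_{xx}+F_{yy}-F_{XX}-F_{YY})=\tfrac72\lambda
=\tfrac23(x-X)\,\rho_w/\rho .
\]
Together with (\ref{hj}) this gives
$(H-H')I=\frac23(x-X)\eta\partial_wI$, and hence $(H-H')\Q=0$.

To apply Lemma \ref{ck}, fix $j\in\{0,1\}$ and put
\[
\alpha=\tfrac34+\tfrac j2,\qquad \delta=\frac\eta{6w},\qquad
I_j=p_y^jI|_{y=0}=(-Y)^jw^{-1}n^\alpha e^{F/\eta}|_{y=0}.
\]
Weyl ordering gives $K=p_y^4+4\eta xyp_y+\eta^2x+O(y^2)$, and $I$ is
Gaussian in $y$. Therefore
\begin{align*}
p_y^{j+2}I|_{y=0}&=\bigl[nY^2+(2j+1)\eta z\bigr]I_j,\\
p_y^jKI|_{y=0}&=\bigl[n^2Y^4+8\alpha\eta znY^2+(4j+1)\eta^2\xi\bigr]I_j .
\end{align*}
The operator $m$ equals $-\delta\partial_n$ at fixed $w$. Note also that
$\alpha(2\alpha-1)/3=(4j+1)/8$ and $\alpha(2-\alpha)/3=5/16$. It follows
that the terms of $p_y^j\B I|_{y=0}/I_j$ exceed their classical values by
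the following amounts, where $m=\xi+3n$ in the right column:
\begin{align*}
H:&\quad(2\alpha+2)\eta z-3\delta(\xi+n),\\
-\frac K{288\nu^2}:&\quad-\frac{2\alpha\delta zr}n
-\frac{\alpha(2\alpha-1)\delta^2\xi}{3n^2},\\
\frac g2\,m:&\quad-\frac{\alpha\delta g}{2n},\\
\frac{m^3}3+\frac{5\eta^2}{576}\nu^{-1}m\nu^{-1}:&\quad
-3\delta m-\frac{\alpha\delta}n(m^2-3\delta)
+\frac{\alpha(2\alpha-1)\delta^2m}{3n^2}.
\end{align*}
Add these to (\ref{cl}) and use
$m^2+\frac g2+2zr=\frac13F_w+6n\chi+12\nu z$. With
$J=\chi-\alpha\eta/(18\nu)$ the result is
\[
JF_w+2\eta z-6\delta(\xi+2n)-6\alpha\delta\chi
+\frac{2\alpha(\alpha+1)\delta^2}n .
\]
Since $\chi_w=2z-(2z^2+n)/w$, this equals
$JF_w+\eta J_w-6(1+\alpha)\delta J$. In other words,
\[
p_y^j\B I|_{y=0}=\eta\,\partial_w(JI_j).
\]
Lemma \ref{ck} now gives $\B\Q=0$ and $(K-K')\Q=0$.

\paragraph{Convergence.}
For real $x,X$ we may choose the contour on which $\xi\in\R+3i\tau$ and
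$z,Z\in\gamma_\tau$. On it
\[
dw=\frac{w\,d\xi}{6zZ},\qquad |w|\ge\ell(w)\ge2\sqrt\tau .
\]
Let $u={\rm Re}\,z^2$ and $U={\rm Re}\,Z^2$. At $y=g=0$, (\ref{hyp})
gives
\begin{align*}
\ell(S)&=L\bigl[3(x+u)^2+3\theta(x+u)u+\tfrac{12}5(1+\theta)u^2
-\tfrac{27}5\tau^2\bigr]\\
&\ge L\bigl[\tfrac32(x+u)^2+\tfrac{12}5u^2-\tfrac{27}5\tau^2\bigr].
\end{align*}
The first relation in (\ref{hyp}) implies
$Lu^2\ge8\tau^2(L-\sqrt\tau)$. Hence, at $g=0$ and for all real $y$,
\begin{equation}
\ell(S)\ge\sqrt\tau\bigl[\tfrac32(x+u)^2+\tfrac32u^2+\tfrac12y^2\bigr]
-\tfrac{27}5\tau^{5/2}.\label{S}
\end{equation}
If $|\nu|\le\tau^{3/2}$, then $|n|\le\tau/2$, and we obtain
\begin{equation}
\ell(F)\ge\tfrac17\sqrt\tau\,N-\tfrac{54}5\tau^{5/2}
+\ell(-6\nu\xi-9\nu^2/w)-\tfrac32|g||w| .\label{est}
\end{equation}
Here $N=(x+u)^2+u^2+(X+U)^2+U^2+y^2+Y^2$ is a positive definite quadratic
form in $x,y,X,Y,{\rm Re}\,\xi$.

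For fixed $\tau$ the last two terms of (\ref{est}) are $O(1+\sqrt N)$.
Differentiation of $I$ produces only polynomially bounded factors. As
$\tau$ is arbitrary, $\nu^{-3/4}\Q$ is an entire function of
$(\sqrt\nu,g)$ with values in $\Sch(\R^4)$. In particular $Q(\nu)$ is of
trace class and maps $L^2$ continuously into $\Sch$.

For $\nu=e^{3\pi i/4}\tau^{3/2}$ we have $\ell(-6\nu\xi)=18\tau^{5/2}$
and $\ell(-9\nu^2/w)=9\tau^3\ell(i/w)>0$. Also
$|w|\le2(\tau+\sqrt N)^{1/2}$. So $\ell(F)\ge N+7\tau^{5/2}$ for large
$\tau$, and far out on this ray
\begin{equation}
\|Q(\nu)\|_{L^2\to L^2}\le C|\nu|^{3/4}e^{-7|\nu|^{5/3}/\hbar}.
\label{dec}
\end{equation}

\paragraph{Commutativity.}
After multiplication by $\nu^3$ the equation $\B Q=0$ becomes
\begin{equation}
\frac{\eta^3}{648}(D-\tfrac34)(D-1)(D-\tfrac54)Q
=\Bigl(-\frac{\nu K}{288}-\frac{\eta g}{12}\nu^2D+\nu^3H-18\nu^5\Bigr)Q.
\label{fro}
\end{equation}
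The part of $\Q$ with parity $(-1)^j$ in $y$ has the same parity in $Y$.
It is $\nu^\alpha$ times an entire function of $\nu$. Its leading
coefficient is the operator $Q_j$ with kernel
\begin{equation}
(-yY/\eta)^j\int w^{-\alpha}\,e^{[S(x,y,z)+S(X,Y,Z)]/\eta}\,
\frac{d\xi}{6zZ}.\label{Qj}
\end{equation}
No two of the exponents $\frac34,1,\frac54$ differ by an integer. So
(\ref{fro}) determines all the other coefficients recursively:
\begin{equation}
Q(\nu)=\sum_{j=0,1}\sum_{l\ge0}\nu^{3/4+j/2+l}\,P_{jl}(g,H,K)\,Q_j,
\label{ser}
\end{equation}
where the $P_{jl}$ are polynomials and $P_{j0}=1$. The operators $Q_j$
commute with $H$ and $K$, and $Q_0Q_1=Q_1Q_0=0$ by parity. Hence all
coefficients in (\ref{ser}) commute. This proves (b).

\paragraph{The separated equation.}
We have to exclude that $Q(\nu)$ annihilates an eigenfunction for all
$\nu$.

\begin{lemma}\label{inj}
The operator $Q_j$ is injective on the functions in $\Sch$ of parity
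$(-1)^j$.
\end{lemma}

\begin{proof}
We use twice the following fact. A continuous function on $\R$ with
Gaussian decay and vanishing moments is zero, because its Fourier
transform is entire and has zero Taylor series.

For $\ell(\zeta)>0$ and $\xi\in\R+3i\tau$ put
\begin{align*}
\hat\psi(X,\zeta)&=\int Y^je^{\zeta Y^2/2\eta}\psi(X,Y)\,dY,\\
R(\xi,\zeta)&=\int(\zeta+Z)^{-\alpha}Z^{-1}e^{S(X,0,Z)/\eta}
\hat\psi(X,Z)\,dX,
\end{align*}
where $Z=\sqrt{(\xi-X)/3}\in\gamma_\tau$. Both functions are bounded and
holomorphic in $\zeta$. By (\ref{Qj}), the equation $Q_j\psi=0$ means
that
\[
\int e^{zy^2/2\eta}\,z^{-1}e^{S(x,0,z)/\eta}R(\xi,z)\,d\xi=0 .
\]
Differentiate in $y^2$ at $y=0$. As $z^2=(\xi-x)/3$, all moments in $\xi$
vanish, and (\ref{S}) supplies the Gaussian decay. So $R(\xi,z)=0$ for
all $\xi$ and all real $x$, that is, for all $z\in\gamma_\tau$. Thus
$R\equiv0$.

The asymptotic expansion of $R$ as $\zeta\to+\infty$ now shows that
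$Z^{-1}e^{S(X,0,Z)/\eta}\hat\psi(X,Z)$ has zero integral against every
power of $Z$, and hence against every power of $X$. So
$\hat\psi(X,Z)=0$ for all real $X$ and all $Z\in\gamma_\tau$. Then
$\hat\psi\equiv0$, and $\psi=0$ by uniqueness for the Laplace transform
in $Y^2$.
\end{proof}

Let $\psi$ be as in (d) and take $g=-E$. Then $H\psi=-\frac c2\psi$,
$K\psi=k\psi$ and $\wt Q(\nu)\psi=Q(\nu)\psi$. By (\ref{fro}) and
(\ref{ser}) we have $Q(\nu)\psi=q(\nu)\phi$ with $\phi=Q_j\psi$. Lemma
\ref{inj} gives $\phi\ne0$, and (\ref{dec}) then gives (\ref{bc}).

For the last assertion of (d) it suffices to show that the eigenspace of
$\wt H$ is finite-dimensional, since $K$, $Q_0$, $Q_1$ and the parity
commute on it. Its elements satisfy
\[
\tfrac i2\hbar^2\nabla^2\psi+x\bigl(\tfrac83x^2+\tfrac12y^2\bigr)\psi
=(Ex-c/2)\psi .
\]
Put $W=x\tanh x\,(\frac83x^2+\frac12y^2)$. Pair the equation with $\psi$
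and take the imaginary part; then pair it with $\psi\tanh x$ and take the
real part. This bounds $\|\nabla\psi\|^2$, and then $\int W|\psi|^2$, by
$C\int(1+|x|)|\psi|^2$. Since $|x|\le\varepsilon W+C_\varepsilon$ for
every $\varepsilon>0$,
\[
\|\nabla\psi\|^2+\int W|\psi|^2\le C\|\psi\|^2 .
\]
The gradient bound makes the mass in a thin strip around $x=0$ uniformly
small. Outside the strip, $W$ tends to infinity. By Rellich's theorem the
unit ball of the eigenspace is precompact in $L^2$. This proves (d).

\medskip
Such eigenfunctions exist. On the diagonal the integrals of (\ref{Qj})
over $x$ and $y$ are Gaussian, and
\[
{\rm tr}\,Q_0=C\int_{\gamma_\tau}z^{-11/4}
e^{(24z^5/5+3gz)/\eta}\,dz,\qquad C\ne0 .
\]
This function of $g$ is entire. At $g=0$ it is a nonzero multiple of
Hankel's integral for $1/\Gamma(27/20)$. By Lidskii's theorem, $Q_0$ has
a nonzero eigenvalue for all $g$ outside a discrete set. The
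corresponding eigenspace is finite-dimensional, lies in $\Sch$ and is
invariant under $H$. So every $E$ outside a discrete set is an eigenvalue
of $\wt H$ for some $c$.

On the ray (\ref{bc}), equation (\ref{sep}) has a basis of solutions with
$\log q\sim-\frac{18}{5\hbar}54^{1/3}\omega|\nu|^{5/3}$, $\omega^3=1$.
Only one of them decays. Thus (\ref{bc}) amounts to two quantization
conditions on the two unknowns $E$ and $k$. We have proved that they are
necessary; we do not claim that they are sufficient.

\section{The Holt systems at $b=6$ and $b=1$.}

Put $s=(x+X)/2$, $d=(X-x)/2$ and, in this section, $z=\sqrt{\nu-s}$. At
$b=6$ we take the generating function of \cite{hkr}, which is the one
considered in \cite{ts1}, and supply it with an amplitude:
\begin{equation}
\begin{split}
F&=f(x,X;\nu,g)+\tfrac12z(y^2+Y^2)-\sqrt\nu\,yY,\qquad\rho=z^{-1},\\
f&=\tfrac65z^5-4\nu z^3+(6\nu^2+2d^2+2g)z .
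\end{split}\label{F6}
\end{equation}
Here $\Delta=2z$. Let $\Q=\rho e^{F/\eta}$. We have $F_d=4dz$ and
$-zF_s=3s^2+d^2+g+\frac14(y^2+Y^2)$. Therefore
\[
\tfrac12(p_x^2-p_x'^2)\Q=-\tfrac12\eta^2\partial_s\partial_d\Q
=-2dzF_s\Q,\qquad
\tfrac12(p_y^2-p_y'^2)\Q=-\tfrac12s(y^2-Y^2)\Q .
\]
These terms cancel the difference of the potentials, so $(H-H')\Q=0$.

Let $\Q_0=\Q|_{y=0}$. The vector field $\partial_\nu+2\partial_x$
annihilates $z$, and $\partial_\nu-2\partial_x$ annihilates $2\nu+x$.
Applying them in turn we find
\begin{equation}
\begin{split}
(\mu+2p_x)\Q_0&=4(2\nu+x)\,z\,\Q_0,\\
(\mu^2-4p_x^2)\Q_0&=\bigl[8(8\nu^3+x^3)+(2\nu+x)(8g+2Y^2)\bigr]\Q_0 .
\end{split}\label{two}
\end{equation}
Next, $p_y^j\Q|_{y=0}=(-\sqrt\nu\,Y)^j\Q_0$ for $j=0,1$, and
$K=p_x(yp_y+\eta/2)-xp_y^2+O(y^2)$. Hence $p_y^j\B\Q|_{y=0}$ equals
$(-\sqrt\nu\,Y)^j$ times
\begin{multline*}
\Bigl[\mu^2-4p_x^2-8(8\nu^3+x^3)-8g(2\nu+x)\\
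-\frac{2(2\nu+x)}\nu\bigl(\nu Y^2+(2j+1)\eta z\bigr)
+\frac{(2j+1)\eta}{2\nu}(\mu+2p_x)\Bigr]\Q_0 .
\end{multline*}
This vanishes by (\ref{two}). Lemma \ref{ck} gives $\B\Q=0$ and
$(K-K')\Q=0$. After division by $\Q$ these identities are polynomial in
$\eta$ and hold for all $\eta$. Their values at $\eta=0$ give (a), as in
\cite{hkr}.

Now let $\nu=i\tau$, so that $z\in\gamma_\tau$ and $u=-s$. By
(\ref{hyp}),
\[
\ell(F)\ge L\bigl[\tfrac25s^2+2d^2-\tfrac{16}5\tau^2\bigr]-2|g||z|
+\tfrac12\sqrt\tau\,(y-Y)^2 .
\]
Thus $\Q$ and each of its derivatives are bounded by a polynomial times
$e^{-\varepsilon(x^2+X^2+(y-Y)^2)}$, locally uniformly in $g$ and $\tau$.
So $Q(\nu)$ is continuous on $\Sch$.

In the product $Q(\nu_1)Q(\nu_2)$ let $(x',y')$ be the intermediate
point, and let $z_1,z_2$ be the two square roots. Put $w=z_1+z_2$,
$\sigma=\nu_1+\nu_2$ and $\kappa=\nu_1-\nu_2$. Then
\[
z_{1,2}=\frac w2\pm\frac{\kappa+d}{2w},\qquad
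\frac{dx'}{z_1z_2}=-4\,\frac{dw}w .
\]
The first function $f$ equals
$\frac{16}5z_1^5+(4x-8\nu_1)z_1^3+(8\nu_1^2-4\nu_1x+2x^2+2g)z_1$. The
second is the same expression in $z_2,X,\nu_2$. After the Gaussian
integration over $y'$, the kernel of the product is a constant times
$\int w^{-3/2}e^{\Sigma/\eta}dw$, where
\begin{multline*}
\Sigma=\frac{w^5}5+(s-\sigma)w^3
+(2s^2-2\sigma s+2\sigma^2+d^2+\kappa^2+2g)w
+\frac{(s+\sigma)(\kappa^2-d^2)}w\\
+\frac{(w^2-\sigma)(y^2+Y^2)+d(y^2-Y^2)
-4\sqrt{\nu_1}\sqrt{\nu_2}\,yY}{4w}.
\end{multline*}
The contour joins $i\infty$ to $+\infty$ in the first quadrant and can be
deformed to a fixed one. Since $\Sigma$ is even in $\kappa$, the kernel
is symmetric in $\nu_1,\nu_2$. This proves (b) at $b=6$.

Deleting $y$ and $Y$ from these calculations shows that
$z^{-1}e^{f/\eta}$ is the kernel of a commuting family for the cubic
oscillator $h=\frac12p_x^2+x^3+gx$. The family commutes with $h$, and by
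(\ref{two}) it is annihilated by $\mu^2-8(8\nu^3+2g\nu+h)$.

At $b=1$ put $v_\pm=(x\pm y)/6$ and $V_\pm=(X\pm Y)/6$. Then
\[
\frac{H\pm K}{36}=\frac12\Bigl(\frac\eta{18}\Bigr)^2\partial_{v_\pm}^2
+v_\pm^3+\frac g6\,v_\pm .
\]
These are two cubic oscillators with $\eta$ and $g$ replaced by $\eta/18$
and $g/6$. The tensor product of their families corresponds to
\begin{equation}
F=18\sum_\pm f(v_\pm,V_\pm;\nu_\pm,g/6),\qquad
\rho=(z_+z_-)^{-1},\qquad\Delta=6(z_++z_-),\label{F1}
\end{equation}
where $z_\pm^2=\nu_\pm-(v_\pm+V_\pm)/2$. Assertions (a) and (b) hold for
each factor, and hence for the product. The theorem is proved.

\end{document}
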